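# Secret Key Generation From Binary Sources Under a Communication Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals observe correlated bits and may talk in public, for any number of rounds, at a limited total rate. We determine the largest secret key rate for every binary source with full support and every communication rate. The answer is expressed through one explicit first-order differential equation, whose solution is the curve on which the optimal protocol stops. In that protocol the terminals take turns applying filters that are almost always silent. If neither the forward nor the reverse channel of the source is symmetric, no finite number of rounds is optimal at any positive rate below the one that yields the maximum key. The loss of the best $r$-round protocol in a fixed supporting direction is $\Theta(r^{-2})$. We also obtain a closed form for the least communication rate that yields the maximum key, and hence for the interactive common information.

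**Index Terms.** Secret key generation, interactive communication, common information, mutual information, concave envelope, free boundary.

## I. Introduction

Suppose that Alice observes $X^n$, Bob observes $Y^n$, and they want a common key that is hidden from anyone who hears their conversation. With unlimited public communication the best key rate is $I(X;Y)$ [2], [3]. When communication is limited, each message must be chosen for the key it produces per transmitted bit. This tradeoff is well understood when only Alice speaks [4]. Much less is known when the terminals interact; see the survey [8].

Tyagi [5] studied the least communication rate needed for a key of rate $I(X;Y)$. He left open both a single-letter expression for this rate and the tradeoff below it. Liu, Cuff and Verdú [6] described the tradeoff as the limit of an infinite sequence of concave envelopes. For binary sources they showed that interaction lowers Tyagi's rate unless one of the channels $P_{Y|X}$, $P_{X|Y}$ is symmetric. They also evaluated the initial slope for the doubly symmetric source and conjectured that interaction never helps there. Golowich and Sudan [7] constructed sources on large alphabets for which additional rounds are useful. To our knowledge, the tradeoff with unlimited interaction has not been evaluated for any binary source for which interaction helps.

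Related to ours is the work of Asoodeh, Diaz, Alajaji and Linder [1] on information extraction under privacy constraints. To bound the initial slope of their rate-privacy function, they use a filter that reveals one input letter with a small probability and outputs an erasure otherwise [1, Appendix A]. For their converse with binary observations, they bound the entropy of each posterior by an affine function [1, Section IV]. Both devices have analogues here. A similar but noisy filter, applied alternately and repeatedly by the two terminals, is optimal for key generation. The converse bounds a function of the posterior by its tangent lines along the moves of this protocol.

Several ideas are borrowed. Separately concave majorants were brought to interactive source coding by Ma and Ishwar [9], and the associated martingales were studied by Aumann and Hart [12]. Protocols with infinitesimal alternating steps solve the information complexity of AND [9], [10], where an $r^{-2}$ law also holds [10]. The factorization of a binary source into a fixed part and a product part is used in [11]. In the AND problem, the function prescribes where the protocol stops. Here the stopping set is unknown, and the main work is to find it and to prove that it gives a separately concave function.

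### A. Model and Main Contributions

Let $C_r(R)$ be the largest key rate achievable in $r$ rounds with total communication rate $R$. For dependent binary $X$ and $Y$ with full support, the contributions are as follows.

- We evaluate $C_\infty(R)$ for all $R$ (Theorem 2). This also gives the number of key bits per communicated bit at low rates (Corollary 1).
- If neither channel of the source is symmetric, we show that $C_r(R)<C_\infty(R)$ for every finite $r$ and every $R>0$ with $C_\infty(R)<I(X;Y)$. The support functions of the rate regions converge at the exact order $r^{-2}$ (Theorem 3).
- We give an elementary formula for the least $R$ with $C_\infty(R)=I(X;Y)$ (Theorem 4).

All results concern the sum of the communication rates in the two directions.

### B. Organization

Section II turns the problem into one about martingales in a square. Section III solves it. Section IV treats the number of rounds, and Section V the maximum key rate. Three calculations are deferred to the appendices.

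## II. The Key-Communication Function: Definitions and Properties

Logarithms are natural, $h$ is the binary entropy function, and $T(t):=\operatorname{artanh}t$.

### A. The Rate Region

The terminals observe i.i.d. copies of $(X,Y)$ and may randomize privately. Alice speaks in odd rounds and Bob in even rounds. Their keys must be asymptotically equal, uniform and independent of the transcript, in total variation.

Call a finite-valued tuple $U=(U_1,\dots,U_r)$ *admissible* if $U_k-(X,U^{k-1})-Y$ is a Markov chain for odd $k$, and $U_k-(Y,U^{k-1})-X$ is a Markov chain for even $k$. Put
$$S(U):=I(X,Y;U),\qquad K(U):=I(X;Y)-I(X;Y|U).$$

**Theorem 1** ([6, Theorem 1 and Section III]). *The pairs (key rate, total communication rate) achievable in $r$ rounds form the closure of the set of $(R_K,R)$ such that $R_K\le K(U)$ and $R\ge S(U)-K(U)$ for some admissible $U$ of length $r$. For $r=\infty$, all finite lengths are allowed.*

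This region is convex by time sharing. Define its support function
$$\theta_r(s):=\sup_U\,[K(U)-sS(U)].$$
Since $K-sS=(1-s)K-s(S-K)$, convex duality gives
$$C_r(R)=\inf_{0<s<1}\frac{\theta_r(s)+sR}{1-s}.\tag{1}$$

### B. Protocols as Martingales

Let $X,Y\in\{-1,1\}$. Every law with full support can be written uniquely as
$$P_{x,y}(\xi,\zeta)=\frac{(1+\rho\xi\zeta)(1+x\xi)(1+y\zeta)}{4N},\qquad N=N(x,y):=1+\rho xy,\tag{2}$$
with $\rho,x,y\in(-1,1)$. Indeed, $T(\rho)$, $T(x)$ and $T(y)$ are the coefficients of $\xi\zeta$, $\xi$ and $\zeta$ in $\log P_{XY}(\xi,\zeta)$.

The bits are dependent if and only if $\rho\ne0$, which we assume throughout. The channel $P_{Y|X}$ is a binary symmetric channel (BSC) if and only if $y=0$, and $P_{X|Y}$ is a BSC if and only if $x=0$. By relabeling the symbols and exchanging the terminals, any source can be brought to the form $0\le y\le x$, with $\rho$ of either sign. Exchanging the terminals costs at most one round.

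Fix $\rho$. For $z=(x,y)\in[-1,1]^2$, let $H(z)$ and $I(z)$ be the joint entropy and the mutual information of $P_z$, and set
$$F(z):=N(z)\,[sH(z)-I(z)].$$
This function is continuous on the closed square and analytic inside. It has the symmetries
$$F(x,y)=F(y,x)=F(-x,-y),\qquad F(x,-y;\rho)=F(x,y;-\rho).\tag{3}$$

An *$r$-step walk* from $z$ is a finite-valued martingale $z_0=z,z_1,\dots,z_r$ in $[-1,1]^2$. Only its first coordinate may change at odd steps, and only its second at even steps.

**Lemma 1.** *For the source $P_z$, admissible tuples and walks from $z$ correspond to each other in such a way that, for all $s$,*
$$K(U)-sS(U)=\frac{\mathbb E F(z_r)-F(z)}{N(z)}.$$

*Proof.* Run the channels that define $U$ on independent bits with means $x$ and $y$, and call the resulting law $P^0$. Given $U^k$, the bits remain independent. Their conditional means $z_k=(x_k,y_k)$ form a walk under $P^0$.

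By (2), the true joint law is $P^0$ multiplied by $(1+\rho\xi\zeta)/N(z)$. Thus $u^r$ has true probability $P^0(u^r)N(z_r)/N(z)$, and its true posterior is $P_{z_r}$. The identity follows.

Conversely, given a walk, let $U_k=z_k$. At an odd step Alice multiplies the transition probability of the walk by $(1+x_k\xi)/(1+x_{k-1}\xi)$, where $\xi$ is her bit. This defines a channel by the martingale property. Bob acts similarly, and the construction reproduces the given walk. ∎

Call a function *separately concave* if it is concave on every horizontal and every vertical line. If $V\ge F$ is separately concave, then $\mathbb EF(z_r)\le V(z)$ for every walk. We will find such a $V$ for which this bound is asymptotically attained.

### C. Local Properties of $F$

The correlation coefficient of $P_{x,y}$ is
$$\gamma(x,y):=\rho\,\frac pq,\qquad p:=\sqrt{(1-x^2)(1-y^2)},\quad q:=\sqrt{(1-\rho^2x^2)(1-\rho^2y^2)}.$$
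In the open square, $\gamma^2$ is strictly decreasing in $|x|$ and in $|y|$. For $0\le y<x<1$, put
$$v:=T(x)-T(y),\qquad w:=T(\rho x)-T(\rho y),\qquad \Lambda:=\frac{F_y-F_x}{x-y}-F_{xy},$$
$$D:=\frac{(s-\gamma^2)\,q}{pN},\qquad k:=\sqrt{\frac{(1-x^2)(1-\rho^2x^2)}{(1-y^2)(1-\rho^2y^2)}}<1.$$

**Lemma 2.** *In the open square,*
$$F_{xx}=-\frac{(s-\gamma^2)(1-\rho^2y^2)}{(1-x^2)N},\qquad F_x(x,0)=\rho T(\rho x)-sT(x).\tag{4}$$
*For $0\le y<x<1$, we have $F_{xx}=-D/k$, $F_{yy}=-kD$, and*
$$\Lambda=(1-\rho)\frac{w+sv}{x-y}-\frac{(1-s)\rho}{N}.\tag{5}$$
*Moreover, $m:=(v+w)/2$ and $d:=(v-w)/2$ are positive and distinct, and*
$$\frac{x-y}{1-\rho}(D-\Lambda)=(1-s)\int_d^m\Big(\frac{\cosh^2m}{\cosh^2t}-1\Big)dt+s(\sinh2m-2m),\tag{6}$$
$$\frac{x-y}{1-\rho}(D+\Lambda)=\Psi(m,d):=(1+s)(\sinh m\cosh m+m)-(1-s)(\sinh^2m\coth d+d).\tag{7}$$

*Proof.* See Appendix A. ∎

The integral in (6) is nonnegative whether $d<m$ or $d>m$. Hence
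$$D-\Lambda>0\qquad\text{for }0\le y<x<1,\ 0<s<1.\tag{8}$$

If $s\ge\rho^2$, then (4) shows that $F$ is separately concave, so $\theta_\infty(s)=0$. From now on, $0<s<\rho^2$ unless stated otherwise.

## III. The Tradeoff for Binary Sources

### A. The Stopping Curve

Let $\mu\in(0,1)$ solve
$$\rho T(\rho\mu)=sT(\mu).\tag{9}$$
The solution exists and is unique. Indeed, the ratio of the derivatives of $\rho T(\rho\mu)$ and $T(\mu)$ is strictly decreasing, so the ratio of the functions decreases strictly from $\rho^2$ to $0$. Note that $\mu$ is the same for $\rho$ and $-\rho$.

The *stopping curve* $x=\varphi(y)$ is defined by
$$\varphi'(y)=\frac{\Lambda}{F_{xx}}\big(\varphi(y),y\big),\qquad\varphi(0)=\mu,\tag{10}$$
with the right side given explicitly by (4) and (5).

**Lemma 3.** *There is $y_*\in(0,1)$ such that (10) has an analytic solution on $[0,y_*)$ with $y<\varphi(y)<1$ and $\varphi(y)\to y_*$ as $y\uparrow y_*$. Along this solution, $|\Lambda|<D$ and $|\varphi'|<1$.*

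*Proof.* Let $\mathcal O:=\{0\le y<x<1:\ D+\Lambda>0\}$. By (8), $|\Lambda|<D$ on $\mathcal O$. There the equation reads $\varphi'=-k\Lambda/D$, so its right side is analytic and has absolute value less than one.

By (5) and (9),
$$\Lambda(\mu,0)=(1-\rho^2)\frac{T(\rho\mu)}{\mu}-(1-s)\rho .$$
This is odd in $\rho$, whereas $D(\mu,0)$ is even. Applying (8) with $-\rho$ shows that $(\mu,0)\in\mathcal O$.

Let $[0,y_*)$ be the maximal interval on which the solution stays in $\mathcal O$. Since $|\varphi'|<1$, the solution has a limit point $(x_*,y_*)$, which lies outside $\mathcal O$.

We have $v/(x-y)\ge T(x)/x$, and the other terms in (5) are bounded. Thus $\Lambda>0$, and hence $\varphi'<0$, whenever $x$ exceeds some constant smaller than one. It follows that $x_*<1$.

Suppose that $y_*<x_*$. Then $D+\Lambda=0$ at the limit point, and $D>0$ there by (8). The solution therefore extends smoothly through this point, with slope $\varphi'=k$. Appendix B shows that $\Psi$ has a strictly positive derivative along the curve at any such point. This is impossible, since $\Psi>0$ for $y<y_*$. Hence $x_*=y_*$. ∎

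### B. A Separately Concave Majorant

In the sector $0\le y\le x\le1$, define the *continuation set*
$$\mathcal C:=\{y<y_*,\ x<\varphi(y)\}.$$
Put $\sigma(y):=F_x(\varphi(y),y)$ and
$$V(x,y):=\begin{cases}F(\varphi(y),y)+\sigma(y)\,(x-\varphi(y)),&(x,y)\in\mathcal C,\\ F(x,y),&\text{otherwise.}\end{cases}\tag{11}$$
Extend $\mathcal C$ and $V$ to the square by the symmetries (3). Thus the quadrants with $xy<0$ use the curve for $-\rho$. The definitions agree on the axes, because $\sigma(0)=0$ by (4) and (9). The closure of $\mathcal C$ lies in the open square.

**Lemma 4.** *The function $V$ is continuous and separately concave on the closed square, and $C^1$ inside. It satisfies $V>F$ on $\mathcal C$. If an interior point with $xy\ne0$ lies outside $\mathcal C$, then $V$ is not affine on any open horizontal or vertical segment through it.*

*Proof.* *Derivatives.* All derivatives of $F$ in this step are evaluated at $(\varphi(y),y)$. By (10),
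$$\sigma'=F_{xx}\varphi'+F_{xy}=\frac{F_y-F_x}{\varphi-y},\qquad\text{that is,}\qquad F_y=\sigma+(\varphi-y)\sigma'.\tag{12}$$
Differentiating (11) and using (12), we find in the sector part of $\mathcal C$ that
$$V_x=\sigma(y),\qquad V_y=\sigma(y)+(x-y)\sigma'(y),\qquad V_{yy}=(x-y)\sigma''(y).\tag{13}$$
Differentiating the second identity in (12) and using Lemma 3 gives
$$(\varphi-y)\sigma''=F_{yy}-\Lambda\varphi'=-\frac kD\,(D^2-\Lambda^2)<0.\tag{14}$$

*Matching.* By (12) and (13), the gradients of $V$ and $F$ agree on the curve. On the diagonal $V_x=V_y$, so the gradient is continuous under reflection in it.

On the axis, $V_y(x,0+)=xF_y(\mu,0)/\mu$ for $0\le x\le\mu$. The sector for $-\rho$ gives the same value for $V_y(x,0-)$, by (3).

Finally, $V_y$ lies between $F_x(\varphi(y),y)$ and $F_y(\varphi(y),y)$ in the sector part of $\mathcal C$. These have a common limit as $y\uparrow y_*$, so the gradient is continuous at $(y_*,y_*)$ as well. Hence $V$ is $C^1$ in the open square.

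*Concavity.* We have $\gamma^2<s$ along the curve, because $D>0$. By monotonicity of $\gamma^2$, it follows that $F_{xx}<0$ outside $\mathcal C$, except possibly at the endpoints of the curves on the diagonals.

Fix $y\in(-1,1)$ and exclude the points $x=0,\pm y$. Near any remaining point, $V$ is made of at most two smooth pieces, whose values and gradients agree where they meet. The second $x$-derivative of each piece is one of the following:

- $F_{xx}<0$, outside $\mathcal C$;
- $0$, in the part of $\mathcal C$ where $|x|>|y|$;
- $(|y|-|x|)\sigma''(|x|)<0$, in the part of $\mathcal C$ where $|x|<|y|$.

The continuous function $V_x(\cdot,y)$ thus has nonpositive upper Dini derivative outside a finite set, so it is nonincreasing. For $y\ne0$, it is constant only on subintervals of the segments $|y|\le|x|\le\varphi(|y|)$, whose relative interiors lie in $\mathcal C$. Symmetry gives the same conclusions for vertical lines, and continuity covers the edges.

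*Majorization.* Fix $y\in[0,y_*)$ and let $\Delta(x):=V(x,y)-F(x,y)$ on $[y,\varphi(y)]$. Both $\Delta$ and $\Delta'$ vanish at the right endpoint. The sign of $\Delta''$ is that of $s-\gamma^2$, which is strictly increasing in $x$ and positive at that endpoint. So $\Delta'$ is either negative in the interior, or first positive and then negative. Consequently:

(a) if $\Delta(y)>0$, then $\Delta>0$ on $[y,\varphi(y))$;

(b) if $\Delta(y)\le0$, then $\Delta'(y)>0$.

Let $b(y):=V(y,y)-F(y,y)$. By symmetry, $b'(y)=2\Delta'(y)$. For $y=0$ we have $\Delta'(0)=\sigma(0)-F_x(0,0)=0$, so $b(0)>0$ by (b). Statement (b) also shows that $b'>0$ at any zero of $b$ in $(0,y_*)$. Hence $b$ has no first zero there, and (a) completes the proof. ∎

### C. Alternating Filters

**Lemma 5.** *For every $z\in\mathcal C$, there are $r$-step walks with $V(z)-\mathbb EF(z_r)=O(r^{-2})$.*

*Proof.* Assume $0\le y\le x$. If $y=0$, Alice moves to $(\pm\mu,0)$ and attains $V(z)$ in one step.

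Otherwise let $\delta=y/n$, with $n$ so large that $\delta\le\varphi(y)-y$. Since $|\varphi'|<1$, we then have $\varphi(u)\ge u+\delta$ for all $u\in[0,y]$. Consider the following walk, whose probabilities are determined by the martingale property.

1. Alice moves to $(y,y)$ or $(\varphi(y),y)$.
2. From $(t,t)$ with $t>0$, Alice moves to $(t-\delta,t)$ or $(\varphi(t),t)$.
3. From $(t-\delta,t)$, Bob moves to $(t-\delta,t-\delta)$ or $(t-\delta,\varphi(t-\delta))$.
4. From $(0,0)$, Alice moves to $(\pm\mu,0)$.

The walk stops when it reaches the curve or one of its reflections, where $V=F$. It takes at most $2n+3$ steps.

Moves 1, 3 and 4 take place on segments where $V$ is affine, so they preserve $\mathbb EV$. In move 2, $V$ is affine to the right of the starting point. By (13), this move lowers $\mathbb EV$ by at most
$$V(t,t)-\delta V_x(t,t)-V(t-\delta,t)=\int_{t-\delta}^t(u-t+\delta)(t-u)|\sigma''(u)|\,du\le\frac{M\delta^3}6,$$
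where $M:=\max_{[0,y]}|\sigma''|$. The total loss is at most $My^3/(6n^2)$. ∎

**Remark 1.** In moves 2 and 3, the speaker reaches the curve with probability $O(\delta)$. The other outcome acts as an erasure and shifts the posterior by only $\delta$. With $\varphi\equiv1$, the rare symbol would identify the speaker's bit, and the move would be the filter of [1, Appendix A].

### D. The Main Result

We now write $\varphi_s$, $\mathcal C_s$ and $V_s$ to show the dependence on $s$, and let $\mathcal C_s$ be empty for $s\ge\rho^2$.

**Theorem 2.** *Let the source be given by (2), with $\rho\ne0$ and $0\le y\le x<1$. For every $R\ge0$,*
$$C_\infty(R)=\inf_{0<s\le\rho^2}\frac{\theta_\infty(s)+sR}{1-s}.$$
*Here $\theta_\infty(s)=0$ if $(x,y)\notin\mathcal C_s$, and otherwise*
$$\theta_\infty(s)=\frac{1-\rho^2y^2}{1+\rho xy}\int_x^{\varphi_s(y)}\frac{(t-x)\,\big(s-\gamma^2(t,y)\big)}{(1-t^2)(1+\rho ty)}\,dt>0,\tag{15}$$
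*where $\varphi_s$ solves (9) and (10).*

*Proof.* Lemmas 1, 4 and 5 give $\theta_\infty(s)=(V_s(z)-F(z))/N(z)$. On $\mathcal C_s$, Taylor's formula gives
$$V_s(z)-F(z)=-\int_x^{\varphi_s(y)}(t-x)F_{xx}(t,y)\,dt,$$
and (4) yields (15). Now apply (1). Values $s>\rho^2$ do not lower the infimum, because $\theta_\infty$ vanishes on $[\rho^2,1)$. ∎

Let $s_*:=\sup\{s:(x,y)\in\mathcal C_s\}$. Since $\theta_\infty$ is nonincreasing, $(x,y)\in\mathcal C_s$ for all $0<s<s_*$.

**Corollary 1.** *The best number of key bits per communicated bit is*
$$\sup_{R>0}\frac{C_\infty(R)}R=\frac{s_*}{1-s_*}.$$

*Proof.* The inequality $C_\infty(R)\le sR/(1-s)$ holds for all $R$ if and only if $\theta_\infty(s)=0$. ∎

**Remark 2.** If $y=0$, then the walk in Lemma 5 has one step, so $C_1=C_\infty$. For $x=y=0$, this is the behavior conjectured in [6].

**Remark 3.** For a fixed protocol, $K$ and $S$ are continuous in $P_{XY}$. The continuity is uniform over protocols, by the usual continuity bound for the conditional entropy of a variable with a bounded alphabet. Hence $\theta_\infty(s)$ for a source with a zero entry is the limit of the values given by Theorem 2.

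## IV. The Number of Rounds

Let $R_*:=\min\{R:C_\infty(R)=I(X;Y)\}$.

**Theorem 3.** *Consider a dependent binary source with full support for which neither $P_{Y|X}$ nor $P_{X|Y}$ is a BSC.*

*(i) For each $s\in(0,s_*)$, we have $\theta_\infty(s)-\theta_r(s)=\Theta(r^{-2})$ as $r\to\infty$.*

*(ii) For every finite $r$ and every $R\in(0,R_*)$, we have $C_r(R)<C_\infty(R)$.*

*Proof.* The upper bound in (i) is Lemma 5. Appendix C proves a lower bound $c/r^2$, with $c>0$, for all $r\ge1$ whenever $z\in\mathcal C_s$ and $xy\neq0$.

For (ii), suppose that $C_r(R)=C_\infty(R)$. Since $0<R<R_*$, the concave function $C_\infty$ has a supporting line at $R$ with positive finite slope $s/(1-s)$. By Theorem 1, there is a sequence of admissible tuples of length $r$ with
$$\liminf K\ge C_\infty(R)>0,\qquad K-sS\to\theta_\infty(s).$$
The lower bound of Appendix C then forces $z\notin\mathcal C_s$.

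Pass to a weak limit of the laws of the corresponding walks on the compact set $([-1,1]^2)^{r+1}$. The limit is a martingale with the same alternation property, and $\mathbb EF(z_r)=F(z)$. If $s<\rho^2$, this gives $\mathbb EV_s(z_j)=V_s(z)$ for all $j$. A nontrivial first move from $z$ would make $V_s$ affine on an open segment through $z$, contrary to Lemma 4. Repeating this argument shows that the martingale is constant. If $s\ge\rho^2$, the same conclusion follows from the strict concavity of $F$ on horizontal and vertical lines in the open square.

By Lemma 1 with $s=0$, $K$ is a weakly continuous function of the law of $z_r$. Hence $K\to0$ along the subsequence, a contradiction. ∎

Together with Remark 2, this gives a dichotomy. For a dependent binary source with full support, either one message from the appropriate terminal is optimal at all rates, or no finite number of messages is optimal at any rate in $(0,R_*)$.

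## V. Minimum Communication for the Maximum Key Rate

At the maximum key rate, the stopping curve moves to the edge of the square and the differential equation becomes linear. Define
$$g(t):=N(1,t)H(1,t)=(1+\rho t)\,h\!\left(\frac{(1+\rho)(1+t)}{2(1+\rho t)}\right),\qquad \sigma_0(y):=(1-y)\int_0^y\frac{g'(t)}{(1-t)^2}\,dt .$$
Direct differentiation gives
$$g''(t)=-\frac{1-\rho^2}{(1-t^2)(1+\rho t)}.$$
Integration by parts and partial fractions then give the closed form
$$\sigma_0(y)=g'(y)-(1-y)g'(0)+\frac{(1-\rho)y}2+(1-y)\left[\frac{1+\rho}2\,T(y)+\frac{\rho^2}{1+\rho}\log\frac{1-y}{1+\rho y}\right].$$

**Theorem 4.** *For the source (2), with $\rho\neq0$ and $0\le y\le x<1$,*
$$R_*=H(X|Y)+H(Y|X)-\frac{g(y)-(1-x)\sigma_0(y)}{1+\rho xy}.$$

*Proof.* Let $W(x,y):=g(y)-(1-x)\sigma_0(y)$ in the sector, and extend it by the symmetries (3). We have
$$\sigma_0+(1-y)\sigma_0'=g',\qquad \sigma_0(0)=0,\qquad (1-y)\sigma_0''=g''<0.$$
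Thus $W$ satisfies (13) with $\sigma_0$ in place of $\sigma$, and $W_y(x,0)=xg'(0)$. The matching and concavity arguments of Lemma 4 show that $W$ is separately concave.

On the boundary of the square, $W=NH$. The function $W$ is also continuous at the corners, because $|\sigma_0(y)|=O(1+|\log(1-y)|)$ and $1-x\le1-y$ in the sector.

We claim that $V_s(z)/s\downarrow W(z)$ as $s\downarrow0$. The quotient is monotone in $s$, because it is the supremum over walks of $\mathbb E[NH-NI/s](z_r)$.

For the lower bound, run the walk of Lemma 5 with $\varphi\equiv\mu=1$ and with $W$ in place of $V$. It ends on the boundary, where $I=0$ and $F/s=W$. Its loss is $O(n^{-2})$, so $V_s(z)/s\ge W(z)$.

For the upper bound, fix $\varepsilon>0$. The compact set $\{NH\ge W+\varepsilon\}$ lies in the open square, where $I>0$. For all sufficiently small $s$, therefore, $F/s\le W+\varepsilon$ everywhere. Separate concavity gives $V_s/s\le W+\varepsilon$, which proves the claim.

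Finally,
$$\theta_\infty(s)=I(X;Y)-sH(X,Y)+\frac{V_s(z)}{N(z)}.$$
By (1), $C_\infty(R)=I(X;Y)$ if and only if
$$R\ge H(X,Y)-I(X;Y)-\frac{V_s(z)}{sN(z)}\qquad\text{for all }s\in(0,1),$$
where $V_s=F$ for $s\ge\rho^2$. Letting $s\downarrow0$ completes the proof. ∎

The interactive common information of [5], with an unlimited number of rounds, is $R_*+I(X;Y)$. It therefore equals $H(X,Y)-W(x,y)/(1+\rho xy)$.

**Example 1.** Let $P_{XY}(1,1)=3/4$, and give each of the other three pairs probability $1/12$. Then $\rho=x=y=1/2$. Reaching the maximum key rate with one message, in either direction, requires $H(X|Y)\approx0.386$ nats per symbol. Theorem 4 gives $R_*\approx0.333$ nats per symbol.

## VI. Conclusions

We determined the tradeoff between secret key rate and total public communication for binary sources with unlimited interaction. The optimal strategy alternates nearly silent filters along a diagonal of the parameter square and stops on the curve (10). Its optimality rests on the inequality $|\Lambda|<D$. One side of this inequality holds everywhere, and the other is preserved along the curve. For sources with no symmetric channel, the optimum is approached only as the number of rounds grows. The argument uses the symmetry between the two terminals in the total rate, so it does not determine the region with a separate rate constraint for each direction.

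## Appendix A: Proof of Lemma 2

Put $\lambda(t):=\frac12\log(1-t^2)$ and
$$G(t,u):=\sum_{\xi=\pm1}\tfrac12(1+t\xi)(1+u\xi)\log(1+t\xi)=(1+tu)\lambda(t)+(t+u)T(t).$$
The unnormalized $X$-marginal of (2) is $(1+x\xi)(1+\rho y\xi)/2$, and similarly for $Y$. Expanding $sH-I=(1+s)H(X,Y)-H(X)-H(Y)$ gives
$$F=-(1-s)N\log N-s\,[G(x,\rho y)+G(y,\rho x)]+G(\rho x,y)+G(\rho y,x)+b_0+b_1xy,$$
where $b_0$ and $b_1$ depend only on $\rho$ and $s$.

We have $G_t=u\lambda(t)+T(t)+u$ and $G_u=t\lambda(t)+T(t)$. Set
$$L:=\lambda(\rho x)+\lambda(\rho y)-s\lambda(x)-s\lambda(y)-(1-s)\log N.$$
Then
$$F_x=y(\rho L+b_1)+\rho T(\rho x)+T(\rho y)-s\,[T(x)+\rho T(y)].$$
It follows that
$$F_y-F_x=(x-y)(\rho L+b_1)+(1-\rho)(w+sv),\qquad F_{xy}=\rho L+b_1+\frac{(1-s)\rho}N,$$
$$F_{xx}=\frac1N\left[\frac{\rho^2(1-y^2)}{1-\rho^2x^2}-\frac{s(1-\rho^2y^2)}{1-x^2}\right].$$
These prove (4), (5) and the expressions in terms of $D$ and $k$.

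Since $0<|w|<v$, the numbers $m$ and $d$ are positive and distinct. The addition formulas give
$$\sinh v=\frac{x-y}p,\qquad\sinh w=\frac{\rho(x-y)}q,\qquad\sinh(v-w)=\frac{(1-\rho)(x-y)N}{pq}.$$
In particular $\gamma=\sinh w/\sinh v$, and
$$\frac{x-y}{1-\rho}\,D=\frac{s\sinh^2v-\sinh^2w}{\sinh(v-w)},\qquad\frac{x-y}{1-\rho}\,\Lambda=w+sv-\frac{(1-s)\sinh v\sinh w}{\sinh(v-w)}.$$
Therefore
$$\frac{x-y}{1-\rho}(D\mp\Lambda)=\frac{(\sinh v\mp\sinh w)(s\sinh v\pm\sinh w)}{\sinh(v-w)}\mp(w+sv).$$
Substitute $v=m+d$ and $w=m-d$. The lower signs give (7). The upper signs give
$$(1+s)(\sinh m\cosh m-m)-(1-s)(\cosh^2m\tanh d-d),$$
which is (6). ∎

## Appendix B: Completion of the Proof of Lemma 3

Consider a curve $x=\varphi(y)$ through a point with $0\le y<x<1$, at which $\Psi=0$ and $\varphi'=k$. We show that $d\Psi/dy>0$ there.

The function $\kappa(t):=\sqrt{(1-\rho^2t^2)/(1-t^2)}$ is strictly increasing on $[0,1)$, and $\gamma=\rho/(\kappa(x)\kappa(y))$. At the given point,
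$$\frac{dv}{dy}=\frac{\kappa(x)-\kappa(y)}{\sqrt{(1-y^2)(1-\rho^2y^2)}}>0,\qquad\frac{dw}{dy}=-\gamma\,\frac{dv}{dy}.$$
Since $\gamma=\sinh w/\sinh v$, the vector $(m',d')$ is a positive multiple of
$$(\sinh v-\sinh w,\ \sinh v+\sinh w),$$
and hence of $(\tanh d,\tanh m)$. The partial derivatives of $\Psi$ are
$$\Psi_m=2(1+s)\cosh^2m-2(1-s)\sinh m\cosh m\coth d,\qquad\Psi_d=(1-s)\Big(\frac{\sinh^2m}{\sinh^2d}-1\Big).$$

Let $j(t):=\sinh t\cosh t+t$. The equation $\Psi=0$ says that
$$(1+s)j(m)=(1-s)(\sinh^2m\coth d+d).$$
Using it to eliminate $1+s$, we obtain $\Psi_m\tanh d+\Psi_d\tanh m=(1-s)e(d)$, where
$$e(t):=\frac{2\cosh^2m\,(\sinh^2m+t\tanh t)}{j(m)}-2\sinh m\cosh m+\tanh m\Big(\frac{\sinh^2m}{\sinh^2t}-1\Big).$$
Now $e(m)=0$, and
$$e'(t)=\frac{2\cosh^2m\,\cosh t}{j(m)\sinh^3t}\,\big[j(t)\tanh^3t-j(m)\tanh^3m\big].$$
The function $j(t)\tanh^3t$ is strictly increasing. Hence $e$ has its unique minimum on $(0,\infty)$ at $t=m$. Since $d\ne m$, we conclude that $e(d)>0$. ∎

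## Appendix C: The Lower Bound in Theorem 3

Let $z=(x_0,y_0)\in\mathcal C$ with $0<y_0\le x_0$. The argument does not depend on who speaks first. Choose $\varepsilon\in(0,1)$ so that $J:=[y_0-\varepsilon,y_0+\varepsilon]\subset(0,y_*)$ and
$$\varphi(t)+t>x_0+y_0+\varepsilon\qquad\text{for all }t\in J.$$
The set
$$\mathcal A:=\{(x,y):\ \min(x,y)\in J,\ x+y\le x_0+y_0+\varepsilon\}$$
is then a compact subset of $\mathcal C$. So $V-F\ge c_1>0$ on $\mathcal A$.

There is also $c_0>0$ such that
$$-V_{xx}(u,y)\ge c_0\,(y-u)\qquad\text{for }u\in J,\ u<y\le1,\tag{16}$$
where the bound holds for both smooth pieces at points of the curve. Inside $\mathcal C$, this follows from (13), (14) and symmetry. Outside $\mathcal C$, it follows from (4), since $s-\gamma^2$ is bounded away from zero on the compact set $\{u\in J,\ \varphi(u)\le y\le1\}$.

Take any $r$-step walk from $z$. Let $a_i$ be the point of $J$ nearest to $\min(x_i,y_i)$. Let $E$ be the event that $\min(x_i,y_i)$ leaves the interior of $J$ at some step. Let $\tau$ be the first such step, with $\tau=r$ on $E^c$.

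Consider a step $i\le\tau$ that moves from $(x,y)$ to $(x',y)$. If $x=1$ the step is trivial, and we set $B_i=0$. Otherwise put
$$B_i:=V(x,y)+V_x(x,y)(x'-x)-V(x',y)\ge0.$$
The points $u\in J$ that lie between $x$ and $x'$ and satisfy $u<y$ form an interval of length $|a_i-a_{i-1}|$. On this interval, both $|x'-u|$ and $y-u$ are at least the distance from $u$ to the nearer endpoint. Concavity and (16) therefore give
$$B_i\ge\frac{c_0}{12}\,|a_i-a_{i-1}|^3.$$
Vertical steps are treated in the same way.

On $E$ we have $\sum_{i\le\tau}|a_i-a_{i-1}|\ge\varepsilon$, so Hölder's inequality gives $\sum_{i\le\tau}B_i\ge c_0\varepsilon^3/(12r^2)$. The linear term in $B_i$ has conditional mean zero, and steps after $\tau$ cannot increase $\mathbb EV$. Hence
$$V(z)-\mathbb EF(z_r)\ \ge\ \frac{c_0\varepsilon^3}{12r^2}\,\Pr(E)+c_1\Pr(z_r\in\mathcal A).$$

The variable $x_r+y_r$ has mean $x_0+y_0<2$ and is at least $-2$. It is therefore at most $x_0+y_0+\varepsilon$ with probability at least $\varepsilon/5$. When this happens, either $E$ occurs or $z_r\in\mathcal A$. We conclude that
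$$V(z)-\mathbb EF(z_r)\ \ge\ \frac\varepsilon5\,\min\Big\{\frac{c_0\varepsilon^3}{12r^2},\ c_1\Big\}.$$
Lemma 1 now gives $\theta_\infty(s)-\theta_r(s)\ge c/r^2$ for some $c>0$ and all $r\ge1$. ∎

## References

[1] S. Asoodeh, M. Diaz, F. Alajaji and T. Linder, "Information extraction under privacy constraints," arXiv:1511.02381, 2015.

[2] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[3] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[4] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[5] H. Tyagi, "Common information and secret key capacity," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1304.2444.

[6] J. Liu, P. Cuff and S. Verdú, "Secret key generation with limited interaction," *IEEE Trans. Inf. Theory*, vol. 63, 2017; arXiv:1601.00899.

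[7] N. Golowich and M. Sudan, "Round complexity of common randomness generation: The amortized setting," arXiv:1909.00323, 2019.

[8] M. Sudan, H. Tyagi and S. Watanabe, "Communication for generating correlation: A unifying survey," arXiv:1904.09563, 2019.

[9] N. Ma and P. Ishwar, "The infinite-message limit of two-terminal interactive source coding," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[10] M. Braverman, A. Garg, D. Pankratov and O. Weinstein, "From information to exact communication," in *Proc. ACM STOC*, 2013.

[11] Y. Dagan, Y. Filmus, H. Hatami and Y. Li, "Trading information complexity for error," *Theory of Computing*, vol. 14, 2018.

[12] R. J. Aumann and S. Hart, "Bi-convexity and bi-martingales," *Israel J. Math.*, vol. 54, 1986.
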